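\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\curl}{\nabla\times}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}

\begin{document}

\title[The spherically symmetric $\al^2$-dynamo]{The spherically symmetric
$\al^2$-dynamo:\\ Prescribed spectrum and the onset of oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the mean-field $\al^2$-dynamo in a conducting ball surrounded by
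vacuum, with $\al$ depending only on the radius. We prove that its
non-decaying spectrum can be prescribed at will. Any finite subset of the
closed right half-plane, counted with multiplicity and symmetric about the
real axis, is the whole spectrum in that half-plane for some smooth $\al$,
and all the corresponding modes are dipoles. In particular, exceptional
points of every order occur. We also prove that there are profiles whose
first instability is an oscillatory dipole, which had been known only from
computation. When the $\al$-effect is quenched, a Hopf bifurcation then
produces a periodically reversing field that is stable among axisymmetric
fields.
\end{abstract}
\maketitle

\section{Introduction}

The magnetic field of a planet or a star is maintained against ohmic decay by
the motion of a conducting fluid. Mean-field theory represents the inductive
effect of small-scale helical motion by a coefficient $\al$. Our subject is
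the basic model of this kind, in which the conductor is a ball and $\al$ is a
scalar function of the radius. In non-dimensional form the conductor is
$\Omega=\{x\in\R^3:\ r=|x|<1\}$, and the field satisfies
\begin{equation}\label{ind}
B_t=\curl(\al B)+\Delta B,\qquad \nabla\cdot B=0\qquad\mbox{in }\Omega
\end{equation}
(cf. \cite{KR}). The exterior is an insulator, so $B$ joins continuously to a
potential field that vanishes at infinity.

The poloidal and toroidal parts of $B$ are described by scalars $u$ and $v$.
For each spherical harmonic degree $l\geq1$, solutions proportional to
$e^{\lm t}$ are governed by
\begin{equation}\label{ode}
(\lm+L)u=\al v,\qquad (\lm+L)v=-(\al u')'+\frac{l(l+1)}{r^2}\,\al u,
\end{equation}
where $L=-\partial_r^2+l(l+1)/r^2$, together with regularity at the origin and
\begin{equation}\label{bc}
u'(1)+l\,u(1)=0,\qquad v(1)=0.
\end{equation}
Modes with $l=1$ are called {\em dipoles}, and modes with $\im\lm\neq0$ are
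called {\em oscillatory}.

When $\al$ is constant the spectrum is real. When $\al$ varies, two real
eigenvalues may collide and continue as a conjugate pair. Complex eigenvalues
were computed by R\"adler and Br\"auer \cite{RB} and by Schubert and Zhang
\cite{SZ}, among others, but an oscillatory mode matters physically only if no
other mode is excited before it. Stefani and Gerbeth \cite{SG03} posed the
inverse problem of finding $\al$ for which an oscillatory dipole is neutral
while all other modes decay, and they found such profiles by a numerical
search. The search belongs to a wider program of constructing $\al$ from
prescribed eigenvalues \cite{SG00}. One of their profiles became the basis of
a model for geomagnetic reversals, in which the collision point, or {\em
exceptional point}, plays the central role \cite{SG05,ST}. G\"unther and
Stefani \cite{GS05} located triple eigenvalues numerically, and the
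possibility of higher orders is raised in \cite{GKSS}.

The rigorous theory is less advanced. G\"unther, Langer and Tretter \cite{GLT}
pointed out that for non-constant $\al$ the eigenvalues of
\eqref{ode}--\eqref{bc} had been studied only numerically. They proved
enclosures such as $|\im\lm|\leq\max|\al'|$, an anti-dynamo theorem and a
non-oscillation theorem. These give necessary conditions for growth and for
oscillation. To our knowledge, no proof has been available for an answer to
any of the following questions.
\begin{enumerate}
\item Which growth rates and frequencies can the non-decaying modes have?
Does the spherical symmetry restrict them?
\item How many eigenvalues can merge into a single Jordan block?
\item As the strength of $\al$ is raised from zero, can the first instability
among all degrees $l$ be an oscillatory dipole?
\item Can such an instability saturate in a stable cycle of polarity
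reversals?
\end{enumerate}

We answer all four, the last one within the class of axisymmetric fields. Let
$P$ be a real polynomial whose roots lie in $\re\lm\geq0$. Theorem \ref{main}
provides a smooth $\al$ for which the spectrum in that half-plane consists
exactly of the roots of $P$. Each root is a dipole eigenvalue, with one Jordan
block whose size is the multiplicity of the root. Thus the only restrictions
are the obvious ones: finiteness and symmetry under conjugation. Theorem
\ref{onset} gives an oscillatory first instability of any prescribed
frequency, and Theorem \ref{hopf} gives the reversing cycle. No numerical
computation is used.

In Section \ref{set} we fix the setting. In Section \ref{cores} we find a
profile in an unbounded conductor whose first instability is a steady dipole.
We call such a profile a core. In Section \ref{match} we shrink a core to a
small radius, surround it by a weak outer profile, and reduce the spectral
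problem to one scalar equation. In Section \ref{small} we use this equation to
improve the core, and in Section \ref{inv} we use it again to solve the
inverse problem. Section \ref{rev} treats the nonlinear equation.

The main new point concerns the coefficient $\mu$ of $\lm$ in the scalar
equation. The system \eqref{ode} is formally symmetric with respect to an
indefinite form, the magnetic helicity (see \cite{GS03}), and $\mu$ is the
normalized helicity of the neutral mode of the core. Its vanishing would
signal an eigenvalue collision. We show that a succession of weak shells of
negative $\al$ brings $\mu$ as close to zero as we please without exciting any
other mode. So near a collision, an outer profile of size $O(\mu)$ has an
effect of order one on the spectrum, and yet that effect is linear in the
profile to leading order. The shrinking of a critical profile is analogous to
the zero-range limit of a resonant potential in quantum mechanics \cite{AGHH}.

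\section{The spectral problem in the ball and in the whole space}\label{set}

By a {\em profile} we mean a real, smooth, radial function on $\R^3$ with
compact support. Profiles in the ball are supported in $\Omega$. Let
\[
V=\{B\in H^1(\R^3):\ \nabla\cdot B=0,\ \curl B=0\mbox{ outside }\Omega\},
\]
and let $\mathcal H$ be its closure in $L^2(\R^3)$. The dynamo operator
$\cM_\al$ in $\mathcal H$ is defined by
\[
\int_{\R^3}\cM_\al B\cdot W=\int_\Omega(\al B-\curl B)\cdot\curl W
\qquad\mbox{for all }W\in V.
\]
The operator $-\cM_\al$ is sectorial with compact resolvent, and $-\cM_0$ is
self-adjoint and positive. Taking for $W$ the solenoidal part of a test field
in $\Omega$ recovers the right-hand side of \eqref{ind}.

If $Y$ is a spherical harmonic of degree $l$ and $\hat x=x/r$, the field with
potentials $(u,v)$ is
\begin{equation}\label{field}
B=\frac{l(l+1)}{r^2}\,uY\hat x+\frac{u'}{r}\nabla_{S^2}Y
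+\frac vr\nabla_{S^2}Y\times\hat x .
\end{equation}
Its curl has potentials $(v,Lu)$. The fields belonging to one $Y$ form an
invariant subspace, on which the eigenvalue problem is
\eqref{ode}--\eqref{bc}. We always count multiplicities within one such
subspace. A simple dipole eigenvalue therefore has three eigenfields in all,
one for each direction of the axis.

We shall also need the problem in which the conductor fills the whole space.
For $\re\lm\geq0$, a {\em mode} is then a nonzero solenoidal field
$B\in\dot H^1(\R^3)$ with $\lm B=\curl(\al B)+\Delta B$ in $\R^3$. If
$\lm\neq0$, the Fourier transform shows that $B\in L^2$. In both settings
\begin{equation}\label{energy}
\lm\|B\|_2^2+\|\nabla B\|_2^2=\int\al B\cdot\curl\bar B ,
\end{equation}
where the first term is omitted if $\lm=0$.

The equations are invariant under dilation. Put
$\al^\rho(r)=\rho^{-1}\al(r/\rho)$. If $(u,v)$ solves \eqref{ode} for $\al$
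with parameter $\Lambda$, then
\begin{equation}\label{scale}
\big(u(r/\rho),\ \rho^{-1}v(r/\rho)\big)
\end{equation}
solves it for $\al^\rho$ with parameter $\lm=\Lambda/\rho^2$. The
corresponding field is $\rho^{-2}B(x/\rho)$.

Now take $l=1$ and write $\kappa=\sqrt\lm$, $\re\kappa\geq0$. Where $\al$
vanishes, $u$ and $v$ are combinations of
\[
\phi_\lm=\frac{3(\kappa r\cosh\kappa r-\sinh\kappa r)}{\kappa^3r},\qquad
y_\lm=\frac{\cosh\kappa r-\kappa r\sinh\kappa r}{r}.
\]
Both functions are entire in $\lm$, and $\phi_\lm'y_\lm-\phi_\lm y_\lm'=3$.
Moreover $\phi_0=r^2$ and $y_\lm=r^{-1}-\lm r/2+O(\lm^2)$.

Finally, let $(u,v)$ and $(\tilde u,\tilde v)$ solve the dipole equations for
$(\lm,\al)$ and $(\tilde\lm,\tilde\al)$ respectively, and set
\[
\mathcal W=u'\tilde v-v\tilde u'+(v'-\al u')\tilde u
-u(\tilde v'-\tilde\al\tilde u').
\]
Differentiation gives the Green identity
\begin{equation}\label{green}
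\mathcal W'=(\lm-\tilde\lm)(u\tilde v+v\tilde u)
-(\al-\tilde\al)\big(v\tilde v+u'\tilde u'+2r^{-2}u\tilde u\big).
\end{equation}

\section{Profiles with a steady first instability}\label{cores}

Throughout this section we work in the whole space.

\begin{definition}\label{core}
A profile $\al_0$ is a {\em core} if the following hold.
\begin{enumerate}
\item[(i)] For $0\leq C\leq1$, the profile $C\al_0$ has a mode of degree $l$
with $\re\lm\geq0$ exactly when $(C,l,\lm)=(1,1,0)$. The potentials
$(u_0,v_0)$ of this mode are unique up to a factor. We take them real, and
write $B_0$ for the field \eqref{field} with $Y=x_3/r$.
\item[(ii)] The constant $T$ for which $v_0=T/r$ at large $r$ is nonzero, and
\[
\mu:=\frac2{T^2}\int_0^\infty u_0v_0\,dr>0,\qquad
\int\al_0|B_0|^2>0,\qquad \int\al_0|B_0|^4>0 .
\]
\end{enumerate}
We call $\mu$ the {\em helicity} of the core.
\end{definition}

The definition and the number $\mu$ are invariant under dilation. We may thus
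assume that a core is supported in $r\leq1$. We normalize $T=1$, so that
$(u_0,v_0)=(U/r,1/r)$ for $r\geq1$, and we set
\[
E=\int_0^\infty\al_0\big(v_0^2+u_0'^2+2r^{-2}u_0^2\big)\,dr
=\frac3{8\pi}\int\al_0|B_0|^2>0 .
\]

To produce a core we use Jentzsch's theorem \cite[V.6.6]{Sch}: a compact,
irreducible integral operator on $L^2$ with nonnegative kernel has positive
spectral radius, and this radius is an eigenvalue whose eigenspace is spanned
by an almost everywhere positive function. The passage between three and five
dimensions below is a familiar device for radial positive definite functions
\cite{Wen}.

\begin{proposition}\label{base}
A core exists.
\end{proposition}

\begin{proof}
Let $\zeta\geq0$ be a nonzero radial function in $C_c^\infty(\R^5)$, and define
$\al_0\geq0$ by $\al_0(|x|)=(\zeta*\zeta)(x)$. With $j_l$ denoting the
spherical Bessel functions, put
\[
h(s)=\int_0^\infty\al_0(r)j_0(r\sqrt s)\,r^2\,dr,\qquad
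h'(s)=-\frac12\int_0^\infty\al_0(r)\frac{j_1(r\sqrt s)}{r\sqrt s}\,r^4\,dr .
\]
The last integral is a positive multiple of the five-dimensional Fourier
transform of $\zeta*\zeta$, which is nonnegative and has isolated radial
zeros. Since $h(\infty)=0$, the function $h$ is positive and strictly
decreasing.

We apply the unitary transform
$\hat u(p)=\sqrt{2/\pi}\int_0^\infty pr\,j_l(pr)u(r)\,dr$, which turns $L$
into $p^2$. By the addition theorem, multiplication by $\al_0$ acquires the
kernel
\[
a_l(p,q)=\frac{pq}{\pi}\int_{-1}^1k(x)P_l(x)\,dx,\qquad
k(x)=h(p^2+q^2-2pqx),
\]
where $P_l$ is the Legendre polynomial. The recurrences
\[
(2l+1)(zj_l)'=z\big((l+1)j_{l-1}-lj_{l+1}\big),\qquad
(2l+1)j_l=z(j_{l-1}+j_{l+1})
\]
show that the operator on the right of the second equation in \eqref{ode} has
kernel $pq\,b_l(p,q)$, where
\[
b_l=\frac{(l+1)a_{l-1}+l\,a_{l+1}}{2l+1}.
\]
In terms of $\sigma=p\hat u$ and $\tau=\hat v$, a mode of $C\al_0$ is therefore
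a nonzero pair in $L^2(p^2dp)^2$ satisfying
\begin{equation}\label{pf}
\sigma=\frac{Cp}{\lm+p^2}\int_0^\infty a_l\,\tau\,dq,\qquad
\tau=\frac{Cp}{\lm+p^2}\int_0^\infty b_l\,\sigma\,dq .
\end{equation}

The function $k$ is positive and strictly increasing. For $l\geq1$, Legendre's
equation gives
\[
\int_{-1}^1kP_l\,dx=\int_{-1}^1k'\,\frac{(1-x^2)P_l'}{l(l+1)}\,dx .
\]
Since $P_1'=1$, and $|P_l'|<l(l+1)/2$ on $(-1,1)$ for $l\geq2$, we obtain
$|a_l|<a_1$ for $l\geq2$. Hence also $|b_l|\leq a_1$ for $l\geq2$. Further,
$\frac23P_0+\frac13P_2=\frac12(1+x^2)>x$ on $(-1,1)$, so $b_1>a_1>0$.

Let $\mathcal K$ be the operator on the right of \eqref{pf} at
$(C,l,\lm)=(1,1,0)$. It is irreducible with nonnegative kernel. It is compact
because it represents $B\mapsto(-\Delta)^{-1}\curl(\al_0B)$ on $\dot H^1$. We
multiply $\al_0$ by a positive constant so that the spectral radius is one.
Jentzsch's theorem then supplies a unique mode at $(1,1,0)$, with
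$\sigma,\tau>0$, as well as a positive eigenfunction of $\mathcal K^*$.

For any other triple in (i), a solution of \eqref{pf} would satisfy
$(|\sigma|,|\tau|)\leq\mathcal K(|\sigma|,|\tau|)$, with strict inequality on a
set of positive measure. Here we use the comparisons above and the inequality
$|\lm+p^2|>p^2$ for $\lm\neq0$. Pairing with the eigenfunction of
$\mathcal K^*$ gives a contradiction. This proves (i).

Next, $Lv_0$ has compact support and $\int r^2Lv_0\,dr=3T$. Its transform is
$p^2\tau$, so $\tau(0+)=\sqrt{2/\pi}\,T$. As $p\to0$ we have
$b_1/p\to4q\,h(q^2)/(3\pi)>0$. Fatou's lemma in \eqref{pf} therefore yields
$T>0$. Also $\int u_0v_0\,dr=\int p^{-1}\sigma\tau\,dp>0$. The other two
integrals in (ii) are positive because $\al_0\geq0$ and
$\al_0B_0\not\equiv0$.
\end{proof}

Let $\al_0$ be any core, and consider the dipole equations for $C\al_0$ with
parameter $\Lambda$. The regular solutions are parametrized by
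$\xi=\lim_{r\to0}r^{-2}(u,v)^T\in\C^2$. They are entire in $(\Lambda,C)$, since
$r^{-2}(u,v)$ solves a Volterra system. For $r\geq1$ we write
\[
(u,v)^T=\phi_\Lambda\,\sA(\Lambda,C)\xi+y_\Lambda\,\sB(\Lambda,C)\xi .
\]
Let $\sA_0,\sB_0$ be the values of these $2\times2$ matrices at $(0,1)$. By
(i), the kernel of $\sA_0$ is spanned by the vector $\xi_0$ belonging to
$(u_0,v_0)$, and $\sB_0\xi_0=(U,1)^T$.

\begin{lemma}\label{lin}
Let $w=(1,U)^T$. Then $w^T\sA_0=0$, and
\[
3w^T\sA(\Lambda,C)\xi_0=\mu\Lambda+E(1-C)+O\big(|\Lambda|^2+|1-C|^2\big).
\]
\end{lemma}

\begin{proof}
We apply \eqref{green} with $(\tilde u,\tilde v)=(u_0,v_0)$ and with $(u,v)$
regular, so that $\mathcal W(0)=0$. At $(\Lambda,C)=(0,1)$ we find
$0=\mathcal W(1)=3w^T\sA_0\xi$ for every $\xi$. For $\xi=\xi_0$, to first
order in $(\Lambda,1-C)$, we find
\[
3w^T\sA\xi_0-2U\Lambda=\mathcal W(1)=2\Lambda\int_0^1u_0v_0\,dr+E(1-C).
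\]
It remains to note that $\int_1^\infty u_0v_0\,dr=U$.
\end{proof}

\section{Matching a small core to a weak outer profile}\label{match}

We now study the profile
\begin{equation}\label{two}
\al=C\al_0^\rho+\beta
\end{equation}
as $\rho\to0$, in the ball or in the whole space. Here $\al_0$ is a core. The
function $\beta$ is smooth and supported in a fixed compact interval
$J\subset(0,1)$, respectively $J\subset(0,\infty)$. We assume that $\rho<\min J$
and $\|\beta\|:=\sup|\beta|\leq\e_J$, where $\e_J$ is small and depends only on
$J$. We write
\[
\Pi=\{\re\lm\geq-1\}\ \mbox{ in the ball},\qquad
\Pi=\{\re\lm\geq0\}\ \mbox{ in the whole space}.
\]

\subsection{Location of the non-decaying modes}

\begin{lemma}\label{conc}
Let $\rho_n\to0$, $C_n\geq0$ and $\limsup C_n\leq1$. Suppose that
$C_n\al_0^{\rho_n}+\beta_n$ has a mode of degree $l_n$ with $\re\lm_n\geq0$.
Then $C_n\to1$, $\rho_n^2\lm_n\to0$, and $l_n=1$ for large $n$.
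\end{lemma}

\begin{proof}
By the Sobolev inequality we may take $\e_J$ so small that
$\|\beta B\|_2\leq\frac12\|\nabla B\|_2$ for all $B$. This inequality is
invariant under dilation. We dilate the mode by $1/\rho_n$, call the result
$B_n$, and normalize $\|\nabla B_n\|_2=1$. The real part of \eqref{energy}
gives $C_n\|\al_0B_n\|_2\geq\frac12$. Thus $\|B_n\|_2$ is bounded below, and
\eqref{energy} shows that $\Lambda_n=\rho_n^2\lm_n$ is bounded.

Any subsequence has a further subsequence along which $C_n\to C$,
$\Lambda_n\to\Lambda$, and $B_n\to B$ weakly in $\dot H^1$ and strongly in
$L^2_{\rm loc}$. In particular $B\neq0$. The dilated boundary and the dilated
support of $\beta_n$ recede to infinity, so $B$ is a whole-space mode of
$C\al_0$. By Definition \ref{core}(i), $C=1$, $\Lambda=0$ and $B$ is a dipole.
A weak limit of fields with no component of degree one has no such component,
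so $l_n=1$ eventually.
\end{proof}

\subsection{The outer solution}

From now on $l=1$. Let $\psi_i=y_\lm+z_i\phi_\lm$, $i=1,2$, be the solutions of
$(\lm+L)\psi=0$ that meet the outer conditions on $u$ and on $v$ respectively.
In the whole space
\[
z_1=z_2=\frac{\kappa^3}3,\qquad \psi_i=\frac{1+\kappa r}{r}\,e^{-\kappa r}.
\]
In the ball, \eqref{bc} gives
\[
z_1=\frac{\kappa^3}3\coth\kappa,\qquad
z_2=\frac{\kappa^3}3\,
\frac{\kappa\sinh\kappa-\cosh\kappa}{\kappa\cosh\kappa-\sinh\kappa}.
\]
These are meromorphic in $\lm$ with poles only in $(-\infty,-\pi^2]$. For large
$\lm\in\Pi$ we have $\re\kappa\geq|\kappa|/2$ and
$z_i=\frac13\kappa^3(1+O(e^{-2\re\kappa}))$. In both settings it follows that,
for $\lm\in\Pi$ and $r$ in a bounded part of the closed conductor,
\begin{equation}\label{psi}
|r\psi_i|\leq K(1+|\kappa|r)e^{-r\re\kappa}.
\end{equation}
Away from $r=0$, each $r$-derivative costs a further factor $1+|\kappa|$.

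\begin{lemma}\label{outer}
Let $\lm\in\Pi$, and allow $\beta$ to be complex. For each $\mathbf b\in\C^2$
there is a unique solution of the dipole equations with profile $\beta$ that
meets the outer conditions and has the form
$\phi_\lm\mathbf a+y_\lm\mathbf b$ for $r<\min J$. It is bounded on $J$ by
$K|\mathbf b|$, together with $u'$. Write $\mathbf a=Z\mathbf b$ and
$R_\beta(\lm)=3Z_{12}$. Then $Z$ is continuous in $\Pi$, analytic in its
interior, and analytic and uniformly Lipschitz in $\beta$. Moreover
\begin{equation}\label{Zbd}
|Z-\operatorname{diag}(z_1,z_2)|\leq K\|\beta\|,\qquad
\Big|R_\beta-\int\beta\psi_1\psi_2\,dr\Big|\leq K\|\beta\|^3 .
\end{equation}
In the whole space we also have
\begin{equation}\label{Zlip}
\big|Z(\lm)-Z(0)-\tfrac13\kappa^3I\big|\leq K\|\beta\|\,|\lm| .
\end{equation}
The constants depend only on $J$.
\end{lemma}

\begin{proof}
Let $G_i(r,s)=\frac13\phi_\lm(\min(r,s))\,\psi_i(\max(r,s))$. The problem is
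equivalent to
\begin{equation}\label{int}
\begin{aligned}
u&=b_1\psi_1+\int_JG_1\,\beta v\,ds,\\
v&=b_2\psi_2+\int_J\beta\big(u'\,\partial_sG_2+2s^{-2}u\,G_2\big)\,ds .
\end{aligned}
\end{equation}
On $J$ we have $|\phi_\lm^{(k)}|\leq K(1+|\kappa|)^{k-2}e^{r\re\kappa}$ for
$k=0,1$. With \eqref{psi}, this shows that $\psi_i$, $G_i$ and their first
derivatives are bounded on $J$ and $J\times J$, uniformly in $\lm\in\Pi$. For
small $\e_J$, the system for $(u,u',v)$ is thus solved by a Neumann series in
$L^\infty(J)$. Evaluating \eqref{int} below $J$ gives
\[
a_1=z_1b_1+\frac13\int\beta\psi_1v\,dr,\qquad
a_2=z_2b_2+\frac13\int\beta\big(\psi_2'u'+2r^{-2}\psi_2u\big)\,dr .
\]
If $\mathbf b=(0,1)^T$, then $u,u'=O(\|\beta\|)$ and $v=\psi_2+O(\|\beta\|^2)$
on $J$. This proves \eqref{Zbd}, and the assertions about regularity follow
from the series. In the whole space the kernels are Lipschitz in $\lm$ for
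$|\lm|\leq1$, because $\kappa^3$ is. This gives \eqref{Zlip} for $|\lm|\leq1$,
and for $|\lm|\geq1$ it follows from \eqref{Zbd}.
\end{proof}

\subsection{The reduced equation}

Put $\Lambda=\rho^2\lm$, take the regular solution for $C\al_0$ with data
$\xi$, and rescale it by \eqref{scale}. Between $\rho$ and $J$ it has the form
$\phi_\lm\mathbf a+y_\lm\mathbf b$, with
\begin{equation}\label{ab}
\mathbf a=\operatorname{diag}(\rho^{-2},\rho^{-3})\,\sA\xi,\qquad
\mathbf b=\operatorname{diag}(\rho,1)\,\sB\xi .
\end{equation}
It extends to a mode of \eqref{two} exactly when $\mathbf a=Z\mathbf b$. This
condition reads $(\sA_0+X)\xi=0$, where
\[
X=\sA-\sA_0-\hat Z\sB,\qquad
\hat Z=\begin{pmatrix}\rho^3Z_{11}&\rho^2Z_{12}\\
\rho^4Z_{21}&\rho^3Z_{22}\end{pmatrix}.
\]
The matrix $\sA_0$ has rank one. By Lemma \ref{lin} its adjugate is
$c_*\xi_0w^T$ for some real $c_*\neq0$. We define
\begin{equation}\label{Phi}
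\Phi=\frac3{c_*\rho^2}\det(\sA_0+X)
=\frac3{\rho^2}\Big(w^TX\xi_0+\frac{\det X}{c_*}\Big).
\end{equation}
For real profiles, $\Phi(\bar\lm)=\overline{\Phi(\lm)}$.

\begin{proposition}\label{red}
Put $m=E(1-C)/\rho^2$ and $N=1+|\lm|+|m|$, where $C$ may be complex. The dipole
eigenvalues of \eqref{two} in $\Pi$ are the zeros of $\Phi$. If
$\rho^2N\leq1$, then $X=O(\rho^2N)$ and
\begin{equation}\label{disp}
\big|\Phi-\big(\mu\lm+m-R_\beta(\lm)\big)\big|\leq K\rho N^{3/2},
\end{equation}
with constants depending only on $J$ and the core. If $\rho^2N$ is small, each
zero has a one-dimensional eigenspace, and its vector $\xi$ can be normalized
to equal $\xi_0+O(\rho^2N)$. In the ball, the order of the zero is then the
length of the Jordan chain.
\end{proposition}

\begin{proof}
We have $\sA-\sA_0=O(\rho^2N)$ and $\sB-\sB_0=O(\rho^2N)$. By \eqref{Zbd},
$\rho^2Z_{12}=O(\rho^2)$, and the other entries of $\hat Z$ are
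$O(\rho^3N^{3/2})$. Hence $X=O(\rho^2N)$. Since $w_1=1$ and
$\sB_0\xi_0=(U,1)^T$, Lemma \ref{lin} gives
\[
3w^TX\xi_0=\rho^2(\mu\lm+m-R_\beta)+O(\rho^3N^{3/2}+\rho^4N^2).
\]
Together with $\det X=O(\rho^4N^2)$, this proves \eqref{disp}.

For small $\rho^2N$ the matrix $\sA_0+X$ is close to $\sA_0$, so its kernel is
at most one-dimensional and lies close to the line through $\xi_0$. A Jordan
chain of length $q$ at $\lm_0$ is the same as a polynomial family of fields,
nonzero at $\lm_0$, that solves the eigenvalue problem modulo
$(\lm-\lm_0)^q$. Expanding such a family in the analytic bases of inner and
outer solutions, we see that it exists exactly when
$(\sA_0+X)\xi(\lm)=O((\lm-\lm_0)^q)$ for some analytic $\xi(\lm)$ with
$\xi(\lm_0)\neq0$. For a $2\times2$ matrix of rank one at $\lm_0$, the largest
such $q$ is the order of the zero of the determinant.
\end{proof}

\section{Cores of small helicity}\label{small}

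Here we return to the whole space and move the core toward an eigenvalue
collision.

\begin{proposition}\label{tiny}
There are cores of arbitrarily small helicity.
\end{proposition}

\begin{proof}
Let $\mu_0$ be the helicity of the core in Proposition \ref{base}. It suffices
to find $\gamma\in(0,1)$ such that every core of helicity $\mu\leq\mu_0$ gives
rise to one of helicity at most $(1-\gamma/2)\mu$.

Fix a smooth $\chi$ supported in $J=[1,2]$ with $\int\chi\,dr=1$ and
$\chi\geq0$. Set $\e=\gamma\mu$ and $\beta=-\e\chi$. If $\gamma$ is small,
depending only on $\chi$ and $\mu_0$, then $\|\beta\|\leq\e_J$ and
\eqref{Zlip} gives
\begin{equation}\label{half}
|R_\beta(\lm)-R_\beta(0)|\leq\tfrac12\mu|\lm|\qquad\mbox{for }\re\lm\geq0 .
\end{equation}
By \eqref{disp} and the intermediate value theorem, there is a real
$C_\rho=1+O(\rho^2)$ for which $\Phi(0)=0$. We claim that
$\al_*=C_\rho\al_0^\rho+\beta$ is the required core once $\rho$ is small.

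We first check condition (i). Consider $\theta\al_*$ with $0\leq\theta\leq1$,
and put
\[
\nu=EC_\rho(1-\theta)/\rho^2\geq0,\qquad M=|\lm|+\nu .
\]
By Lemma \ref{conc}, every mode with $\re\lm\geq0$ is a dipole, and its value of
$\rho^2M$ tends to zero uniformly as $\rho\to0$. Let $X_1=O(\rho^2)$ be the
value of $X$ at $(\lm,\theta)=(0,1)$. By \eqref{Zlip} and the Lipschitz
dependence on $\beta$, the entries of $Z$ differ from their values at that
point by $O(|\lm|+|\lm|^{3/2}+\rho^2\nu)$, and the last two terms reduce to
$O(\rho^2\nu)$ for $Z_{12}$. Consequently $X-X_1=O(\rho^2M)$ and
$\det X-\det X_1=O(\rho^4(1+M)M)$. Lemma \ref{lin} and the smoothness of $\sA$
and $\sB$ give
\[
\frac3{\rho^2}\,w^T(X-X_1)\xi_0=\mu\lm+\nu-R_\beta(\lm)+R_\beta(0)
+O\big(\rho(1+M)^{1/2}M\big).
\]
Since $\Phi$ vanishes at $(0,1)$, formula \eqref{Phi} shows that $\Phi$ itself
is given by this right-hand side. For $\re\lm\geq0$ we have
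$|\mu\lm+\nu|\geq(\mu|\lm|+\nu)/\sqrt2$. In view of \eqref{half}, a zero of
$\Phi$ must therefore have $M=0$. The mode at $M=0$ is unique by Proposition
\ref{red}, and (i) follows.

Let $(u_*,v_*)$ be this mode, normalized so that $\xi\to\xi_0$. In
\eqref{ab} we then have $b_1=\rho(U+o(1))$ and $b_2\to1$. Away from the origin
the mode converges to the outer solution $(u_\beta,v_\beta)$ with $\lm=0$ and
$\mathbf b=(0,1)^T$. On $[\rho,1]$ it equals $\mathbf b/r+r^2Z\mathbf b$, and
the product of the two singular terms contributes $U+o(1)$ to
$\int u_*v_*\,dr$. The interval $[0,\rho]$ contributes
$\int_0^1u_0v_0\,dr+o(1)$. Hence
\[
2\int_0^\infty u_*v_*\,dr\longrightarrow\mu+2\int_0^\infty u_\beta v_\beta\,dr .
\]
By \eqref{int},
\[
u_\beta=O(\e)\min(r^2,r^{-1}),\qquad
v_\beta=r^{-1}+O(\e^2)\min(r^2,r^{-1}).
\]
At $\lm=0$ one computes $\int_0^\infty G_1(r,s)r^{-1}\,dr=s/2$, so that
\[
2\int_0^\infty u_\beta v_\beta\,dr=\int\beta\,dr+O(\e^3)=-\e+O(\e^3).
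\]
The new constant $T$ tends to $1+O(\e^2)$. The new helicity thus tends to
$\mu(1-\gamma+O(\gamma^2))$, where the implied constant depends only on $\chi$
and $\mu_0$. For small $\gamma$ this limit lies strictly between $0$ and
$(1-\gamma/2)\mu$.

Finally, the new field $B_*$ is bounded on the support of $\beta$, while
$\rho^2B_*(\rho x)\to B_0(x)$ uniformly for $|x|\leq1$. For $q=2,4$ it follows
that
\[
\rho^{2q-2}\int\al_*|B_*|^q\longrightarrow\int\al_0|B_0|^q>0 ,
\]
which completes the proof of (ii).
\end{proof}

\section{Prescribed spectrum and the onset of oscillation}\label{inv}

For the rest of the paper the conductor is the unit ball, so that
$\Pi=\{\re\lm\geq-1\}$.

\subsection{The linear response of the outer profile}

We need to know which functions of $\lm$ can be approximated by the integral in
\eqref{Zbd}. The argument uses products of solutions, in the manner of
classical inverse spectral theory \cite{Borg}.

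\begin{lemma}\label{dense}
For every integer $k\geq1$ and every $\eta>0$ there is a real
$\chi\in C_c^\infty(0,1)$ such that
\[
\sup_{\lm\in\Pi}\Big|\int_0^1\chi\,\psi_1\psi_2\,dr-\frac1{\lm+k^2\pi^2}\Big|<\eta .
\]
\end{lemma}

\begin{proof}
Write $F(r,\lm)=\psi_1\psi_2$ and $z=-k^2\pi^2$. Since
$F(r,\bar\lm)=\overline{F(r,\lm)}$, a complex $\chi$ may be replaced by its real
part. By \eqref{psi}, the integrals belong to $C_0(\Pi)$. By the Hahn--Banach
theorem, it is enough to consider a finite complex measure $\mathfrak m$ on
$\Pi$ with $\int F(r,\cdot)\,d\mathfrak m=0$ for $0<r<1$, and to show that
$\int(\lm-z)^{-1}d\mathfrak m=0$.

As a product of two solutions of $\psi''=(\lm+2r^{-2})\psi$, the function $F$
satisfies
\begin{equation}\label{third}
F'''-4(\lm+2r^{-2})F'+8r^{-3}F=0 .
\end{equation}
The boundary conditions on $\psi_1$ and $\psi_2$ give
\begin{equation}\label{thirdbc}
F(1)=0,\qquad F''(1)+2F'(1)=0 .
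\end{equation}
Put $g(r)=\int F(r,\lm)(\lm-z)^{-1}d\mathfrak m$. The exponential decay in
\eqref{psi} permits differentiation under the integral for $0<r\leq1$. Thus $g$
satisfies \eqref{thirdbc}, and
\[
g'''-4(z+2r^{-2})g'+8r^{-3}g=4\,\partial_r\!\int F\,d\mathfrak m=0 .
\]
The solutions of \eqref{third}--\eqref{thirdbc} at $\lm=z$ form a
one-dimensional space. Now $\phi_z'(1)+\phi_z(1)=3\sinh\kappa/\kappa=0$ at
$\kappa=ik\pi$. So this space is spanned by $\phi_z\psi$, where $\psi\neq0$
solves $(z+L)\psi=0$ with $\psi(1)=0$. It follows that $g=O(r)$ as $r\to0$.

On the other hand, $r^2F\to1$ as $r\to0$, and $r^2F$ is uniformly bounded by
\eqref{psi}. Dominated convergence gives
$\int(\lm-z)^{-1}d\mathfrak m=\lim_{r\to0}r^2g=0$.
\end{proof}

\subsection{The inverse problem}

\begin{theorem}\label{main}
Let $P$ be a monic real polynomial of degree $n\geq1$ whose roots lie in
$\re\lm\geq0$. There is a smooth radial function $\al$, compactly supported in
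$\Omega$, with the following properties.
\begin{enumerate}
\item[(a)] For $l\geq2$, all eigenvalues of \eqref{ode}--\eqref{bc} have
negative real part.
\item[(b)] For $l=1$, the eigenvalues with $\re\lm\geq0$ are exactly the roots
of $P$. Each has a single Jordan block, whose size is its multiplicity as a
root.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Q=\prod_{k=1}^{n-1}(\lm+k^2\pi^2)$. Every monic real polynomial $\tilde P$
of degree $n$ has an expansion
\[
\frac{\tilde P}Q=\lm+c_0-\sum_{k=1}^{n-1}\frac{c_k}{\lm+k^2\pi^2},
\]
with real coefficients that depend continuously on $\tilde P$. Fix a rectangle
$\mathcal R=\{-\frac12<\re\lm<M,\ |\im\lm|<M\}$ containing the roots of $P$. Let
$\mathcal U$ be the closed ball of radius $\delta$ about $P$ in the space of
coefficients. For small $\delta$, each $\tilde P\in\mathcal U$ has all its roots
in $\mathcal R$, and there is $c>0$ with
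\begin{equation}\label{lower}
|\tilde P/Q|\geq c(1+|\lm|)\qquad\mbox{on }\Pi\setminus\mathcal R .
\end{equation}

Given $\eta>0$, we make three choices in order. First, by Lemma \ref{dense} we
choose real functions $\chi_k$, supported in a common interval $J$, such that
\[
\Big|\sum_{k=1}^{n-1}c_k\Big(\int\chi_k\psi_1\psi_2\,dr
-\frac1{\lm+k^2\pi^2}\Big)\Big|\leq\eta
\qquad\mbox{for }\lm\in\Pi,\ \tilde P\in\mathcal U .
\]
Second, by Proposition \ref{tiny} we choose a core, and we define $\al$ by
\eqref{two} with
\begin{equation}\label{choice}
\beta=\mu\sum_{k=1}^{n-1}c_k\chi_k,\qquad C=1-\rho^2\mu c_0/E .
\end{equation}
The constants in Lemma \ref{outer} do not depend on the core. We may therefore
take $\mu$ so small that $\|\beta\|\leq\e_J/2$ and that the cubic error in
\eqref{Zbd} is at most $\eta\mu$. Since $m=\mu c_0$, Proposition \ref{red} then
provides $\delta'>0$ such that
\begin{equation}\label{close}
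|\Phi/\mu-\tilde P/Q|\leq3\eta(1+|\lm|)
\qquad\mbox{for }\lm\in\Pi,\ \rho^2(1+|\lm|)\leq\delta'.
\end{equation}
Third, we take $\rho$ so small that this region contains
$\overline{\mathcal R}$. By Lemma \ref{conc} we may also assume that, for all
$\tilde P\in\mathcal U$, every eigenvalue with $\re\lm\geq0$ is a dipole
eigenvalue and lies in this region. In particular (a) holds.

Let $3\eta<c$. By \eqref{lower}, \eqref{close} and Rouch\'e's theorem, $\Phi$ has
exactly $n$ zeros in $\mathcal R$ and no other zeros with $\re\lm\geq0$. Let
$\hat P$ be the monic polynomial with these $n$ zeros. It is real and depends
continuously on $\tilde P$. The $j$th power sums of the roots of $\hat P$ and
$\tilde P$ differ by
\[
-\frac j{2\pi i}\oint_{\partial\mathcal R}\lm^{j-1}
\log\frac{\Phi Q}{\mu\tilde P}\,d\lm=O(\eta).
\]
If $\eta$ was chosen small enough in terms of $P$, $M$ and $\delta$, we thus have
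$|\hat P-\tilde P|\leq\delta$. The map
$\tilde P\mapsto P+\tilde P-\hat P$ then sends $\mathcal U$ into itself. By
Brouwer's theorem it has a fixed point, at which $\hat P=P$. Assertion (b) now
follows from the last part of Proposition \ref{red}.
\end{proof}

\begin{remark}
The choices $P=\lm^n$ and $P=(\lm^2+\omega^2)^n$ give steady and oscillatory
exceptional points of order $n$ on the imaginary axis, with all other modes
decaying. Conversely, $\cM_\al$ is real, and $-\cM_\al$ is sectorial with compact
resolvent. Its spectrum in $\re\lm\geq0$ is therefore always finite and
symmetric, so Theorem \ref{main} describes all the sets that can occur.
\end{remark}

\subsection{An oscillatory first instability}

Theorem \ref{main} concerns one value of the strength of $\al$. To identify the
first instability we must also control all smaller values.

\begin{theorem}\label{onset}
For every $\omega>0$ there is a profile $\al$ in the ball such that:
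\begin{enumerate}
\item[(a)] for $0\leq\theta<1$, the spectrum of $\cM_{\theta\al}$ lies in
$\re\lm<0$;
\item[(b)] at $\theta=1$, the spectrum in $\re\lm\geq0$ consists of the two
simple dipole eigenvalues $\pm i\omega$;
\item[(c)] the eigenvalue $\lm(\theta)$ with $\lm(1)=i\omega$ satisfies
$\re\lm'(1)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We carry out the preceding construction with $P=\lm^2+\omega^2$, which gives
(b). Put
\[
f(\lm)=\frac{\lm^2+\omega^2}{\lm+\pi^2},\qquad
\nu=\frac{EC(1-\theta)}{\mu\rho^2},
\]
where $\theta$ may be complex. Replacing $\al$ by $\theta\al$ increases $m$ by
$\mu\nu$ and changes $R_\beta$ by $O(\rho^2|\nu|)$. Given $\eta'>0$, we may
therefore choose $\delta$, $\eta$ and $\delta'$ so that, for small $\rho$,
\begin{equation}\label{ray}
|\Phi/\mu-f(\lm)-\nu|\leq\eta'(1+|\lm|+|\nu|)
\end{equation}
whenever $\lm\in\Pi$ and $\rho^2(1+|\lm|+|\nu|)\leq\delta'$. By Lemma
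\ref{conc}, every eigenvalue with $\re\lm\geq0$ and $0\leq\theta\leq1$ is a
dipole eigenvalue in this region.

The zeros of $f+\nu$ are the roots of $\lm^2+\nu\lm+\omega^2+\nu\pi^2$. For
$\nu>0$ they lie in $\re\lm<0$, and at $\nu=0$ they are $\pm i\omega$. Also
\[
\frac1{f'(i\omega)}=\frac12-\frac{i\pi^2}{2\omega}.
\]
Fix a small bidisc about $(\lm,\nu)=(i\omega,0)$. For small $\eta'$, Rouch\'e's
theorem and Cauchy's estimate show that the zeros of $\Phi$ in it form one
analytic graph $\lm=\lm_*(\nu)$, with $\lm_*(0)=i\omega$ and
\begin{equation}\label{slope}
\big|\lm_*'(\nu)+1/f'(i\omega)\big|\leq\tfrac14 .
\end{equation}
Thus $\re\lm_*(\nu)\leq-\nu/4$ for real $\nu\geq0$, and (c) follows. The same
holds near $(-i\omega,0)$ by conjugation.

Outside these two bidiscs, for $\re\lm\geq0$ and $\nu\geq0$, we have
$|f+\nu|\geq c'(1+|\lm|+\nu)$ with $c'>0$. This follows from compactness and
from $f=\lm+O(1)$. If $\eta'<c'$, then \eqref{ray} excludes zeros of $\Phi$
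there. This proves (a).
\end{proof}

\section{Polarity reversals}\label{rev}

A growing field suppresses the motion that generates it. The usual local model
of this {\em quenching} replaces \eqref{ind} by
\begin{equation}\label{nl}
B_t=\curl\Big(\frac{\theta\al\,B}{1+|B|^2}\Big)+\Delta B\qquad\mbox{in }\Omega,
\end{equation}
with the same exterior conditions. We consider real fields that are invariant
under rotation about the $x_3$-axis, and we let $\mathcal X$ be the space of such
fields in the domain of $(-\cM_0)^{7/8}$. The {\em dipole moment} of a field is
the value $u(1)$ of its poloidal potential for $Y=x_3/r$. It is a bounded linear
functional on $\mathcal H$, and it gives the leading term of the field at large
distances.

\begin{theorem}\label{hopf}
The profile in Theorem \ref{onset} can be chosen so that the following holds.
For all small $\theta-1>0$, equation \eqref{nl} has a periodic solution of
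amplitude comparable to $\sqrt{\theta-1}$ that is orbitally asymptotically
stable in $\mathcal X$. Its period $T_\theta$ tends to $2\pi/\omega$ as
$\theta\to1$, and
\[
B(\cdot,t+T_\theta/2)=-B(\cdot,t).
\]
Its dipole moment has exactly two zeros in each period and changes sign at both.
\end{theorem}

\begin{proof}
By interior regularity and interpolation, multiplication by a cut-off supported
in $\Omega$ maps $\mathcal X$ into $H^{7/4}(\R^3)$. This space is an algebra on
which smooth composition operators are smooth. Since $\al$ has compact support
in $\Omega$, the first term on the right of \eqref{nl} is a smooth map from
$\mathcal X\times\R$ to $\mathcal H$.

We use the Hopf theorem for semilinear parabolic equations (\cite{CR},
\cite[\S6.4]{Henry}) in the following form. Suppose that a simple pair of
eigenvalues crosses the imaginary axis with $\re\lm'(1)>0$, while the rest of
the spectrum lies in the open left half-plane. Write the normal form on the
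center manifold as $\dot z=\lm(\theta)z-g|z|^2z+\cdots$. If $\re g>0$, then for
small $\theta-1>0$ there is a unique small periodic orbit. It is orbitally
asymptotically stable, and $|z|^2\sim(\theta-1)\re\lm'(1)/\re g$ on it. In the
axisymmetric class the spectral hypotheses are supplied by Theorem \ref{onset}.
It remains to find the sign of $\re g$.

Let $\Psi$ be the eigenfield of $\cM_\al$ at $i\omega$, let $\Psi^\dagger$ be
that of the transposed operator, and put $\Xi=\curl\Psi^\dagger$. The
nonlinearity has no quadratic part, so with
$B=z\Psi+\bar z\bar\Psi+\cdots$ we obtain
\[
\lm'(1)=\frac{\int\al\,\Psi\cdot\Xi}{\int\Psi\cdot\Psi^\dagger},\qquad
g=\frac{\int\al\big(2|\Psi|^2\Psi+(\Psi\cdot\Psi)\bar\Psi\big)\cdot\Xi}
{\int\Psi\cdot\Psi^\dagger}.
\]
The transposed equation is
$i\omega\Psi^\dagger=\cM_0\Psi^\dagger+\mathbb P(\al\Xi)$, where $\mathbb P$ is
the Leray projection in $\R^3$. Taking the curl shows that the potentials of
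$\Xi$ solve \eqref{ode} with $l=1$. It also follows from this equation that
$\cM_0\Psi^\dagger\in V$. If $\Psi^\dagger$ has potentials
$(u^\dagger,v^\dagger)$, then $\Xi$ has potentials $(v^\dagger,Lu^\dagger)$. Here
$v^\dagger(1)=0$, and $Lu^\dagger$ satisfies the Robin condition in \eqref{bc},
because $-Lu^\dagger$ is the poloidal potential of $\cM_0\Psi^\dagger$. Thus
$\Xi$ solves the dipole problem with the two boundary conditions exchanged.

The bound $X=O(\rho^2N)$ in Proposition \ref{red} is unaffected by exchanging
$\psi_1$ and $\psi_2$. We may therefore normalize both $\Psi$ and $\Xi$ so that
their vectors $\xi$ tend to $\xi_0$ as $\rho\to0$, with the core held fixed. Both
fields are then bounded on the support of $\beta$, and both
$\rho^2\Psi(\rho x)$ and $\rho^2\Xi(\rho x)$ converge to $B_0(x)$ uniformly for
$|x|\leq1$. Hence
\[
\rho^4\,\frac g{\lm'(1)}\longrightarrow
\frac{3\int\al_0|B_0|^4}{\int\al_0|B_0|^2}>0 .
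\]
By \eqref{slope}, the argument of $\lm'(1)$ stays in a compact subinterval of
$(-\pi/2,\pi/2)$ that is independent of $\rho$. So $\re g>0$ for small $\rho$,
and the stable periodic orbit exists.

Equation \eqref{nl} is odd in $B$. By uniqueness, $-B$ is a time translate of
$B$, and the shift must be half a period.

To count the reversals we need $\Psi$ to have nonzero dipole moment. In
\eqref{choice} we have $\beta=\mu c_1\chi_1$, with $c_1$ close to
$-(\pi^4+\omega^2)$. Since $\phi_{i\omega}\psi_2\not\equiv0$, an arbitrarily small
change of $\chi_1$, made before the core is chosen, ensures that
\[
I:=\int\chi_1\,\phi_{i\omega}\,\psi_2(r,i\omega)\,dr\neq0 .
\]
By \eqref{ab}, $b_1\to0$ and $b_2\to1$ as $\rho\to0$. Hence \eqref{int} gives
\[
u(1)=\psi_1(1)\Big(\frac{\mu c_1}3\big(I+O(\mu^2)\big)+o(1)\Big).
\]
Here $\psi_1(1)\neq0$, for otherwise the Robin condition would force
$\psi_1\equiv0$. So $u(1)\neq0$ if first $\mu$ and then $\rho$ are small.

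On the periodic orbit, the dipole moment is $2\re(u(1)z(t))+O(|z|^3)$, and the
same estimate holds for its time derivative. After division by
$\sqrt{\theta-1}$ and rescaling of the period, it therefore converges in $C^1$ to
a nonzero sinusoid as $\theta\to1$. It thus has exactly two zeros per period,
and both are simple.
\end{proof}

\begin{remark}
Our profiles involve many widely separated scales, and the proofs do not certify
the particular quartic profiles computed in \cite{SG03}. Like those, ours change
sign. We have not decided whether a change of sign is necessary for an
oscillatory first instability. Theorems \ref{main} and \ref{onset} concern all
three-dimensional disturbances, but the nonlinear stability in Theorem
\ref{hopf} is asserted only for axisymmetric ones.
\end{remark}

\end{document}
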